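\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Rigidity of words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify up to homotopy, in the sense of Turaev, all words and all nanowords of length $\leq 10$. When the involution of the alphabet has no fixed points, we classify nanowords of every length. The main tools are two state sums with values in graphs.
\end{abstract}
\maketitle

\section{Introduction}

A word, like a curve, can be deformed. Turaev \cite{T1} made this precise for words in a set $\alpha$ with an involution $\tau$. He replaced a word by a nanoword, in which each letter occurs twice and has a label in $\alpha$, and subjected nanowords to three moves suggested by curves on surfaces. The resulting relation is called homotopy. He classified nanowords of length $\leq 6$ and words of length $\leq 5$, and in \cite{T2} he asked for classifications up to lengths $10$ and $7$, respectively. We solve both problems, the second one with no bound on the length.

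Our method is to make a nanoword serve as its own invariant. The first two moves shorten a nanoword and the third one preserves its length. A nanoword is \emph{reduced} if it cannot be shortened, even after third moves. It is \emph{rigid} if it is shortest in its homotopy class and all the other shortest representatives are obtained from it by third moves. Every nanoword can be reduced by a finite search. So the homotopy problem is solved wherever reduced nanowords are known to be rigid.

If $\tau$ has no fixed points, then all reduced nanowords are rigid, and the homotopy classes form a free monoid (Corollary \ref{free}). For an arbitrary $\tau$ we prove rigidity, in every length, under a condition on the letters whose labels are fixed by $\tau$ (Theorem \ref{main}). We then show that a reduced nanoword of length $\leq 10$ is rigid, except possibly when it has five letters with the same fixed label. That case was treated by computer by Fukunaga, Yamaguchi, and Yamanoi \cite{FYY}, who left one pair of classes undecided. We distinguish this pair, which completes the classification (Theorem \ref{ten}).

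For words we obtain a normal form, for every $\tau$ (Theorem \ref{words}). When $\tau$ is the identity, it is reached by two operations. One may delete a letter all of whose entries are consecutive. If the entries of a letter form exactly two runs, one of length $1$ and the other of odd length, one may shorten the latter to length $1$. Two words are homotopic if and only if these operations lead to the same word. For instance, $abaaab$ is homotopic to $abab$.

Several earlier results and ideas enter the proofs. The reduction to a single orbit of $\tau$ is due to Gibson \cite{G2}; we include a short proof. For a free orbit, we deduce rigidity from the known theorem on minimal diagrams of flat virtual knots \cite{HS,Ca,Fr}. The main difficulty lies in the fixed points of $\tau$. They lead to free knots, whose non-triviality was discovered by Gibson \cite{G1} and Manturov \cite{Ma}. Here we use two brackets. The first refines the smoothing brackets of Manturov \cite{Ma} and of Kim and Manturov \cite{KiM} so that triangles survive. It is patterned on the Yang--Baxter elements of nil-Coxeter algebras \cite{FK}. The second is modeled on Kuperberg's $B_2$ spider \cite{Ku}, taken modulo $2$. Rank two spiders were applied to free knots by Kauffman and Manturov \cite{KM}, who obtained minimality for diagrams of girth $5$ and for many diagrams of girth $4$. Our second bracket handles all diagrams without monogons, bigons, and triangles.

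One would like to know that every reduced nanoword is rigid, for every $\tau$. We neither prove nor disprove this. The case left open is described in Sect.\ \ref{open}.

In Section 2 we split nanowords into phrases. Phrases over free orbits are studied in Section 3 and those over fixed points in Section 4. Sections 5 and 6 contain the classifications of nanowords and of words. The set $\alpha$ and the involution $\tau$ are arbitrary unless stated otherwise.

\section{Nanowords and phrases}

\subsection{Moves}\label{moves}
A \emph{nanoword} over $\alpha$ is a word in which every letter $A$ occurs twice and has a label $|A|\in\alpha$. We identify nanowords that differ by renaming letters. The \emph{first move} is $xAAy\mapsto xy$. The \emph{second moves} are $xAByBAz\mapsto xyz$ and $xAByABz\mapsto xyz$, where $|B|=\tau|A|$. The \emph{third moves} are
\begin{align*}
xAByACzBCt&\leftrightarrow xBAyCAzCBt &&\text{if } |A|=|B|=|C|,\\
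xAByCAzBCt&\leftrightarrow xBAyACzCBt &&\text{if } |A|=\tau|B|=|C|,\\
xAByCAzCBt&\leftrightarrow xBAyACzBCt &&\text{if } |A|=|B|=\tau|C|,\\
xAByACzCBt&\leftrightarrow xBAyCAzBCt &&\text{if } \tau|A|=|B|=|C|.
\end{align*}
By \cite[Lemmas 3.2.1 and 3.2.2]{T1}, the equivalence relation $\simeq$ generated by these moves is Turaev's homotopy. The displayed pairs of adjacent entries are the \emph{sides} of a move. All letters taking part in a move have labels in one orbit of $\tau$.

Nanowords related by third moves are \emph{$3$-equivalent}. A nanoword $w$ is \emph{reduced} if no nanoword $3$-equivalent to it admits a first or second move. It is \emph{minimal} if no homotopic nanoword is shorter. It is \emph{rigid} if it is minimal and every homotopic nanoword of the same length is $3$-equivalent to it. Thus two rigid nanowords are homotopic if and only if they are $3$-equivalent.

\subsection{Phrases}\label{phrases}
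A \emph{phrase} $w_1|\cdots|w_k$ is a nanoword cut into consecutive, possibly empty, \emph{components}. The moves are the same, except that a side may not contain a cut. All the definitions above apply to phrases. Two operations carry homotopic phrases to homotopic phrases. One concatenates two neighboring components. The other erases all letters having an entry in a given component, after which this component may be dropped.

A letter is \emph{internal} if both its entries lie in one component. It is \emph{even} or \emph{odd} according to the number of entries between its two entries in $w_1\cdots w_k$.

A phrase all of whose labels are equal to one fixed point of $\tau$ is a \emph{Gauss phrase}. Here the conditions on labels are void, and we omit the labels. Reversing and permuting components of Gauss phrases respects the moves.

\subsection{Blocks}
A \emph{block} of a nanoword $w$ is a maximal non-empty run of consecutive entries with labels in one orbit of $\tau$. The blocks belonging to an orbit $o$ form the \emph{$o$-phrase} of $w$. The moves on $w$ are exactly the moves on its phrases.

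A \emph{system} is a sequence of orbits $o_1,\dots,o_n$ together with, for each orbit $o$ in the sequence, a homotopy class of phrases over $o$ with components indexed by $\{i\,|\,o_i=o\}$. An index is \emph{removable} if its component is empty in some phrase of the class. A system can be simplified in two ways. One may drop a removable index. One may also merge indices $i,i+1$ with $o_i=o_{i+1}$ by concatenating their components. Both operations are well defined by Sect.\ \ref{phrases}, and both keep the other removable indices removable.

Two different simplifications commute, unless one drops an index that the other merges. In that case they have the same result. By Newman's lemma \cite{Ne}, every system simplifies to a unique \emph{terminal} system. The blocks of a nanoword define a system, and we call the nanoword \emph{tight} if this system is terminal. Part (i) of the next lemma is due to Gibson \cite{G2}.

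\begin{lemma}\label{blocks}
(i) Homotopic nanowords have the same terminal system.

(ii) A nanoword whose phrases are minimal is tight.

(iii) A nanoword whose phrases are rigid is rigid.
\end{lemma}
\begin{proof}
A move takes place in one phrase and may empty some blocks. The system of the new nanoword is therefore a simplification of the old one. This gives (i).

If a component of a phrase is removable, then erasing the letters that meet it does not change the homotopy class. So a non-empty component of a minimal phrase is not removable. This gives (ii).

Define the length of a system as the sum of the minimal lengths of its classes. Simplifications do not increase it. Let the phrases of $w$ be rigid and let $v\simeq w$. By (i) and (ii), the system of $v$ simplifies to that of $w$. Hence $v$ is at least as long as $w$. If their lengths are equal, then the phrases of $v$ are minimal, so $v$ is tight and has the same system as $w$. The corresponding phrases are then $3$-equivalent, and so are $v$ and $w$.
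\end{proof}

\section{Free orbits}

\subsection{Flat knots}
A diagram of an oriented flat virtual knot is a cyclic word in which every letter occurs twice, with an arrow from one of its entries to the other. Fix an orbit $\{a,\tau(a)\}$ with $a\neq\tau(a)$ and a base point on the diagram. Label a letter by $a$ if its arrow points forward and by $\tau(a)$ otherwise. The flat Reidemeister moves away from the base point then become the moves of Sect.\ \ref{moves}, see \cite{T3}.

We use the following theorem \cite{HS,Ca,Fr}, in the form stated in \cite[Theorem 2.4]{Ch}. \emph{Every diagram of a flat virtual knot can be transformed into one with the least number of crossings by third moves and decreasing first and second moves. Any two diagrams with the least number of crossings are related by third moves.}

\subsection{Rigidity}
We pass from phrases to knots by filling the cuts with words that cannot move.

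\begin{theor}\label{flat}
A reduced phrase over a free orbit is rigid.
\end{theor}
\begin{proof}
For $N\geq 6$, put
$$c_N=C_1\,C_2C_1\,C_3C_2\,C_4C_3\cdots C_NC_{N-1}\,C_N,$$
with all labels equal to $a$. We claim that if $c_N$ occurs as a run of consecutive entries of a cyclic word, then none of its letters takes part in a third move or in a decreasing move.

Let $3\leq i\leq N-2$. The neighbors of the first entry of $C_i$ are the second entries of $C_{i-2}$ and $C_{i-1}$. The neighbors of its second entry are the first entries of $C_{i+1}$ and $C_{i+2}$. This excludes first and second moves involving $C_i$. A third move would require the first entry of $C_{i-2}$ or $C_{i-1}$ to be adjacent to the second entry of $C_{i+1}$ or $C_{i+2}$. This is impossible for $N\geq6$. A move involving a letter also involves a neighbor of each of its entries. The second entry of $C_2$ has neighbors $C_3,C_4$, which excludes $C_2$. The second entry of $C_1$ has neighbors $C_2,C_3$, which excludes $C_1$. The letters $C_{N-1},C_N$ are treated symmetrically.

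Now let $P=w_1|\cdots|w_k$ be reduced, and let $P'\simeq P$ be no longer than $P$. Choose distinct $N_1,\dots,N_k\geq6$ exceeding the number of letters of $P$. Form the cyclic word $\widehat P=c_{N_1}w_1\cdots c_{N_k}w_k$, using new letters for each $c_{N_i}$. Form $\widehat{P'}$ in the same way. These are diagrams of one flat knot. By the claim, the non-increasing moves on $\widehat P$ are exactly the moves on $P$. By the theorem quoted above, $\widehat P$ has the least number of crossings. So $P'$ is as long as $P$, and $\widehat{P'}$ is isomorphic to $\widehat{P''}$ for a phrase $P''$ that is $3$-equivalent to $P$.

Join two letters of a cyclic word if their entries alternate. The letters of $c_{N_1}$ form the only connected component of size $N_1$ in the resulting graph. Hence the isomorphism takes $c_{N_1}$ to itself, and $P'=P''$.
\end{proof}

\section{Two brackets for Gauss phrases}

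\subsection{Graphs}\label{graphs}
Our \emph{graphs} have finitely many $4$-valent vertices, a fixed set of labeled free ends, and possibly circles without vertices. They are considered up to isomorphism. At each vertex the half-edges are split into two pairs of \emph{opposite} half-edges. Two non-opposite half-edges form a \emph{corner}. Going straight through the vertices, we decompose a graph into arcs and closed components. A \emph{monogon}, \emph{bigon}, or \emph{triangle} is a cycle through $1$, $2$, or $3$ distinct vertices that makes a corner at each of them.

A Gauss phrase $P$ gives a graph $G(P)$ whose vertices are the letters and whose arcs are the components. This graph determines $P$. Its monogons, bigons, and triangles correspond to the first, second, and third moves on $P$.

A vertex is \emph{smoothed} by removing it and joining its half-edges along two complementary corners. There are two ways to do so. At a vertex of a polygon, we say that the smoothing \emph{closes} the vertex if it joins the two half-edges of the polygon, and \emph{opens} it otherwise.

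Let $T$ be a triangle in $G$ with vertices $1,2,3$. Denote by $i_j$ the half-edge at $i$ opposite to the edge $ij$ of $T$. These six half-edges are the \emph{legs} of $T$. The \emph{flip} $G^T$ is obtained by reattaching $T$ to the rest of $G$ with each leg $i_j$ in place of $j_i$. For $G=G(P)$ this is the third move.

For $\{i,j,l\}=\{1,2,3\}$, let $B_l(G)$ be obtained from $G$ by replacing $T$ with an arc joining $l_i$ to $l_j$ and with one vertex whose opposite pairs are $\{i_j,j_l\}$ and $\{j_i,i_l\}$. Note that the two legs at $i$ still form a corner, as do the two legs at $j$. Put
$$\varphi_TG=B_1(G)+B_2(G)+B_3(G).$$

\subsection{State sums}
Let $K$ be a commutative ring of characteristic $2$. Let $\F$ be the free $K$-module on graphs, modulo the graphs containing a circle, a monogon, or a bigon. Give each letter $A$ of a Gauss phrase $P$ a weight $u(A)\in K$. A \emph{state} either keeps or smooths each vertex of $G(P)$, so that there are three choices per vertex. Its weight is the product of the weights of the kept vertices. Let $\langle P\rangle_u\in\F$ be the weighted sum of the graphs of all states.

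\begin{lemma}\label{state}
Suppose that a move on $P$ does not change the weights of the surviving letters. A first move preserves $\langle P\rangle_u$. So does a second move, if its two letters have equal weights. A third move on letters with weights $u_1,u_2,u_3$ changes $\langle P\rangle_u$ by a linear combination of expressions
\begin{equation}\label{defect}
u_1u_2u_3\,(G+G^T)+(u_1+u_2+u_3)\,(\varphi_TG+\varphi_TG^T).
\end{equation}
\end{lemma}
\begin{proof}
Fix the state of the letters not involved in the move, and let $G$ be the resulting graph.

For the first move, keeping the vertex gives a monogon, closing it gives a circle, and opening it performs the move.

For the second move, keeping both vertices gives a bigon. Keeping one and closing the other gives a monogon. The two states that keep one and open the other cancel, as do the two states that close one and open the other. Closing both gives a circle, and opening both performs the move.

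For the third move, we examine the effect of the exchange $i_j\leftrightarrow j_i$ on the states of $T$. Keeping all three vertices gives the first term of (\ref{defect}).

Suppose that exactly $j$ and $l$ are kept. Closing $i$ gives a bigon. Opening $i$ gives a strand from $j_l$ to $l_j$ that crosses first a strand joining $j_i,i_l$ and then a strand joining $l_i,i_j$. This graph is invariant under the exchange.

Suppose that only $i$ is kept. Closing $j$ and $l$ gives a monogon. Opening $j$ and closing $l$ gives $B_l(G)$. Opening both gives $B_i(G^T)$. These states contribute
$$\sum_i u_iB_i(G^T)+\sum_l(u_i+u_j)B_l(G).$$
Adding the same expression with $G$ and $G^T$ interchanged, we get the second term of (\ref{defect}).

Suppose finally that no vertex is kept. Closing all three gives a circle. Each of the three states closing two vertices gives the three arcs $(i_j,i_l)$, and opening all three vertices gives the three arcs $(j_i,l_i)$. The exchange permutes these two graphs. Closing only $i$ gives the arcs $(i_j,i_l)$, $(j_i,l_i)$, $(j_l,l_j)$, which is an invariant graph.
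\end{proof}

There are two ways to make (\ref{defect}) vanish. Each gives an invariant.

\subsection{The weighted bracket}
Let $P$ have $k$ components and take $K=(\ZZ/2\ZZ)[x_1,\dots,x_k,z]$. If the entries of $A$ lie in the components $i$ and $j$, put $u(A)=x_i+x_j$ for even $A$ and $u(A)=x_i+x_j+z$ for odd $A$. Thus $u(A)=0$ exactly when $A$ is internal and even.

The moves preserve these weights, and the letters of a second move have equal weights. The weights of the letters of a third move add up to zero. Indeed, each side contributes its variable $x_i$ twice. Also, the six positions of the entries have an odd sum, so the number of odd letters is even.

Let $\langle P\rangle$ be the image of $\langle P\rangle_u$ in the quotient of $\F$ by all relations $G=G^T$. By Lemma \ref{state}, it is a homotopy invariant. This quotient is free. Its basis consists of the flip classes in which no graph has a circle, a monogon, or a bigon. We grade it by the number of vertices.

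\begin{theor}\label{weighted}
A reduced Gauss phrase without even internal letters is rigid.
\end{theor}
\begin{proof}
Let $P$ have $n$ letters. Since $P$ is reduced, the flip class of $G(P)$ is a basis element. The part of degree $n$ of $\langle P\rangle$ is $\prod_Au(A)\cdot G(P)\neq0$. A homotopic phrase $P'$ must therefore have at least $n$ letters. If it has exactly $n$, then $G(P')$ lies in the flip class of $G(P)$.
\end{proof}

\subsection{The triangle bracket}
Now take $K=\ZZ/2\ZZ$ and $u=1$. Call a graph \emph{null} if it has a circle, a bigon, or a loop, that is, an edge with both ends at one vertex. Call a graph \emph{basic} if it is not null and has no triangle.

\begin{lemma}\label{confl}
There is a linear map $N$ from the span of all graphs to the span of the basic graphs that fixes basic graphs, kills null graphs, and satisfies $N(G)=N(\varphi_TG)$ for every triangle $T$ of every graph $G$.
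\end{lemma}
\begin{proof}
The conditions define $N$ by induction on the number of vertices. We must check that they are consistent for $G$, assuming the lemma for smaller graphs. We compute modulo null graphs.

\emph{If $G$ is null, then $\varphi_TG=0$.} This is clear if $G$ has a circle, or a loop or bigon disjoint from $T$. Otherwise, up to renumbering, one of the following holds.
\begin{itemize}
\item A loop joins $1_2$ to $1_3$. Then $B_1$ has a circle and $B_2,B_3$ have loops.
\item A bigon meets $T$ only at $1$. Then $B_1$ has a loop and $B_2,B_3$ have bigons.
\item A bigon consists of the edge $23$ and an edge joining $2_1$ to $3_1$. Then $B_1$ has a loop and $B_2=B_3$.
\item A bigon joins the two legs at $2$ to the two legs at $3$. Then all three $B_l$ have loops.
\end{itemize}

\emph{If $T\neq T'$ are triangles of $G$, then $N(\varphi_TG)=N(\varphi_{T'}G)$.} If $T$ and $T'$ have no common vertex, both sides equal $N(\varphi_T\varphi_{T'}G)$. Otherwise, let $T$ have vertices $1,2,3$. The graphs $B_l$ below are formed with respect to $T$.

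Suppose that $T'$ has vertices $1,4,5$. Number them so that the edge $14$ begins with $1_2$ and the edge $15$ with $1_3$. Then $B_1$ has a bigon on $4,5$. In each of $B_2,B_3$ the new vertex forms a triangle with $4,5$, and we apply $\varphi$ to it. Two of the six resulting graphs coincide: they have arcs joining the legs at $2$ and the legs at $3$, and a vertex on the legs at $4,5$. The other four are indexed by the pairs $i\in\{2,3\}$, $j\in\{4,5\}$. In the graph with index $(i,j)$, the legs at $i$ and $j$ meet in a vertex, and the two legs at each of the other two vertices are joined by an arc. The legs at $i$ form a corner of this vertex, and $i_1$ is opposite to $j_1$ exactly when $(i,j)$ is $(2,4)$ or $(3,5)$. This description is symmetric in $T$ and $T'$.

Suppose that $T'$ has vertices $1,2,4$ and shares the edge $12$ with $T$. Then $B_3$ has a bigon. In $B_1$, a strand from $3_1$ to $4_2$ crosses first a strand joining $2_1,3_2$ and then a strand joining $1_2,4_1$. The graph $B_2$ is described by exchanging $1$ and $2$. Exchanging $3$ and $4$ permutes these two descriptions, so $\varphi_TG=\varphi_{T'}G$.

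Suppose that $T'$ has vertices $1,2,4$ and does not contain the edge $12$ of $T$. Then it uses all four legs of $T$ at $1$ and $2$. So $B_3$ has a loop, and in each of $B_1,B_2$ the new vertex forms a bigon with $4$. Thus $\varphi_TG=0$, and by symmetry $\varphi_{T'}G=0$.

Suppose finally that $T'$ has vertices $1,2,3$. If at least two of its edges are not in $T$, then all three $B_l$ have loops, and again $\varphi_TG=0=\varphi_{T'}G$. If only one is not, say the edge between $1$ and $2$, then this edge joins $1_2$ to $2_1$. Interchanging it with the edge $12$ of $T$ is an automorphism of $G$ that takes $T$ to $T'$. So $\varphi_TG=\varphi_{T'}G$.
\end{proof}

Put $[P]=N(\langle P\rangle_1)$. Since $N$ kills (\ref{defect}) when all weights are $1$, this is a homotopy invariant. Note that if a graph with $n$ vertices is not basic, then its image under $N$ involves only graphs with at most $n-2$ vertices.

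\begin{theor}\label{triangle}
A Gauss phrase admitting no first, second, or third move is rigid.
\end{theor}
\begin{proof}
If $P$ has $n$ letters, then $[P]$ is the basic graph $G(P)$ plus graphs with fewer vertices. If $P'\simeq P$ has at most $n$ letters, then $G(P)$ can occur in $[P']$ only when $G(P')=G(P)$.
\end{proof}

The argument is local and applies equally to graphs without ends. Hence a basic graph is the unique minimal diagram of its unoriented free link, cf.\ \cite[Section 5]{KM}.

\subsection{Example}\label{pair}
We show that the Gauss words
$$v=ABCDBEACED,\qquad v'=ABCACDEDBE$$
are not homotopic. They represent the two classes left undistinguished in \cite[Section 5]{FYY}.

Each word has a triangle, on $B,C,E$ and on $B,C,D$, respectively. Smoothing a vertex outside the triangle keeps the triangle, and closing a vertex of the triangle gives a bigon. So the terms with four vertices in the triangle bracket can only come from opening one vertex of the triangle.

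For $v'$, opening $B$, $C$, $D$ gives $ADEDCACE$, $ABADEDBE$, $ABCACEBE$. Each of these has a triangle, so $[v']$ has no term with four vertices. For $v$, opening $B$ or $E$ creates a closed component, while opening $C$ gives $ABAEBDED$. The graph of the last word is basic and therefore occurs in $[v]$.

\section{Classification of nanowords}

\subsection{Nanowords of arbitrary length}
We call a letter of a nanoword \emph{internal} if both its entries lie in one block.

\begin{theor}\label{main}
Let $w$ be a reduced nanoword over $\alpha$. Suppose that for each fixed point $a$ of $\tau$ at least one of the following holds:

(i) no third move applies to the letters of $w$ labeled by $a$;

(ii) no letter of $w$ labeled by $a$ is both internal and even.

\noindent Then $w$ is rigid.
\end{theor}
\begin{proof}
The phrases of $w$ are reduced. They are rigid by Theorems \ref{flat}, \ref{weighted}, and \ref{triangle}. Apply Lemma \ref{blocks}(iii).
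\end{proof}

\begin{corol}\label{free}
Let $\tau$ have no fixed points. Two nanowords are homotopic if and only if they reduce to $3$-equivalent nanowords. In particular, homotopy is decidable. The homotopy classes form a free monoid under concatenation, and the minimal length is additive.
\end{corol}
\begin{proof}
Only the last sentence needs proof. A move on a product $vw$ involving letters of both factors would have two sides straddling the junction, which is impossible. So a product of reduced nanowords is reduced, and third moves respect the decomposition of a nanoword into indecomposable factors. The $3$-equivalence classes of non-empty indecomposable reduced nanowords are therefore free generators.
\end{proof}

\subsection{Short Gauss phrases}
For few letters, the hypothesis of Theorem \ref{main} can be removed. We use the following result of \cite[Section 5]{FYY}. Among the Gauss words with at most four letters, the words
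\begin{equation}\label{three}
ABACDCBD,\qquad ABCBDACD,\qquad ABCDCADB
\end{equation}
form a whole homotopy class, and they are $3$-equivalent. So they are rigid.

\begin{lemma}\label{short}
Let $P$ be a reduced Gauss phrase with non-empty components. If $P$ has at most three letters, or four letters and at most three components, then it is rigid.
\end{lemma}
\begin{proof}
By Theorems \ref{weighted} and \ref{triangle}, we may assume that $P$ has a triangle and an even internal letter. We list such phrases up to third moves and up to reversing and permuting components. Let the triangle have letters $A,B,C$ and sides $X,Y,Z$. Let $D$ be the fourth letter, if there is one.

If two sides $X,Y$ are adjacent in a component, we may assume that $XY=ABAC$. Indeed, $BACA$ is its flip, $BAAC$ admits a first move, and $ABCA$ is the flip of $BAAC$. In $ABAC$ the letter $A$ is odd. The three sides cannot be consecutive in a component: $ABACCB$ admits a first move and the flip of $ABACBC$ admits a second move. It follows that $D$ is present.

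Suppose that $P$ has one component. If it is $XDYDZ$, we may take $X=AB$. Then $Z=BC$ or $Y=CA$ gives a second move, and so does the flip of the remaining word $ABDACDCB$. Otherwise, up to reversal, $P$ is one of $DABACDBC$, $ABACDCBD$, $ABACDBCD$, $DABACDCB$. The first two belong to (\ref{three}) and are rigid. The third word and the flip of the fourth admit second moves.

Suppose now that $P$ has two or three components. We claim that it occurs in the first column of the following table.
$$\begin{array}{clll}
1& DABD|AC|BC\quad & \emptyset|AC|BC\ (AB)\quad & BA|AC|BC\\
2& DABACD|BC & \emptyset|BC\ (ABAC) & CABA|BC\\
3& ABAC|DBCD & ABAC|\emptyset\ (BC) & ABAC|CB\\
4& ABDAC|BCD & C|BCD\ (BD) & 0\\
5& ABDAC|BC|D & C|BC|D\ (BD) & 0\\
6& DBADAC|BC & AC|BC\ (AB) & ABAC|BC\\
7& BCDABAC|D & B|D\ (DABA) & 0\\
8& CBDABAC|D & CAC|D\ (DA) & 0
\end{array}$$
If the sides lie in three components, then $D$ is internal and we get row 1. If they lie in one component, then one entry of $D$ separates two of them, and we get rows 7 and 8. In the remaining case $X,Y$ lie in one component and $Z$ in another. If $X,Y$ are adjacent, then $D$ is internal and we get rows 2 and 3. Otherwise, we may assume that $XDY$ is $BADAC$ or $ABDAC$. In the first case $A$ is odd, so $D$ is internal and we get row 6. In the second case take $Z=BC$. If the other entry of $D$ stands just before $X$, just before $Z$, or just after $Y$, then $P$ or its flip admits a second move. The other positions give rows 4 and 5.

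Each listed phrase has exactly one even internal letter. The part of degree $3$ of $\langle P\rangle$ is a non-zero multiple of the sum of the two smoothings at this letter. These are shown in the last two columns. A closed component is written in parentheses, and $0$ stands for a graph with a bigon. Each graph shown has at most one other graph in its flip class, and is non-zero. Since a closed component occurs in degree $3$, the phrase $P$ is not homotopic to one with at most three letters. So it is minimal.

A phrase with four letters homotopic to $P$ is then reduced and has non-empty components. It is either rigid by Theorems \ref{weighted} and \ref{triangle}, in which case it is $3$-equivalent to $P$, or covered by the table. So it suffices to recover $P$, with the order and directions of its components, from the brackets, up to third moves.

The graph with a closed component determines the row. Indeed, the numbers of entries on its arcs and on its closed component separate all rows except 4 and 8, and of these two only row 8 has a self-crossing arc.

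In rows 1--3 we recover $P$ from the second graph: reverse the component that is empty in the first graph and enclose it between two entries of $D$. In rows 4 and 5, reversing the first component gives a $3$-equivalent phrase, and the graph shown determines the order of the components. In row 5 it also determines the direction of the second component. In row 6 the second graph determines the order of the components and the direction of the second one. The first graph then determines the direction of the first one.

To finish rows 4, 7, and 8, we take the terms of $[P]$ with three vertices and no closed component. As in Sect.\ \ref{pair}, they come from opening a vertex of the triangle. In rows 7 and 8 we get $ADCAC|D$ and $ABADB|D$, respectively. These determine the order of the components and the direction of the long one. In row 4 we get two graphs, with arcs $A$, $CADCD$ and $B$, $ABDAD$. In both, the arc with one vertex ends at the initial end of the second component of $P$. This determines the direction of that component.
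\end{proof}

\subsection{Nanowords of length at most 10}
Call a nanoword \emph{plain} if all its letters are labeled by one fixed point of $\tau$.

\begin{theor}\label{ten}
(i) Every reduced nanoword of length $\leq 10$ is rigid, except possibly the plain nanowords of length $10$.

(ii) A plain nanoword is not homotopic to a non-plain rigid nanoword. Two plain nanowords are homotopic if and only if they are both contractible, or have the same label and homotopic Gauss words.

(iii) The homotopy classes of Gauss words of length $\leq 10$ are those listed in \cite[Section 5]{FYY}, the two classes left undistinguished there being distinct.
\end{theor}
\begin{proof}
Let $w$ be a reduced nanoword of length $\leq10$, other than a plain one of length $10$. Its phrase over a fixed point has at most four letters. If it has four, then $w$ has at most one further letter, so the phrase has at most three components. Thus (i) follows from Theorem \ref{flat} and Lemmas \ref{short} and \ref{blocks}.

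The terminal system of a plain nanoword is empty if its Gauss word is contractible. Otherwise it consists of the label and the homotopy class of the Gauss word. A rigid nanoword is tight, so (ii) follows from Lemma \ref{blocks}.

The classification in \cite{FYY} is complete except for one pair of classes, which is distinguished in Sect.\ \ref{pair}. This gives (iii).
\end{proof}

\subsection{Remark}\label{open}
By Theorem \ref{flat} and Lemma \ref{blocks}, all reduced nanowords would be rigid if all reduced Gauss phrases were. The phrases not covered by Section 4 are those having both a triangle and an even internal letter. Beyond the short phrases treated above, we do not know whether they are rigid.

\section{Classification of words}

\subsection{The phrases $Q$}
Let a letter $a$ occur $m$ times in a word. The desingularization of \cite{T1} replaces its $i$-th entry by the word
$$A_{1,i}\cdots A_{i-1,i}A_{i,i+1}\cdots A_{i,m},$$
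with all labels equal to $a$. We call this word the $i$-th \emph{strand}. Two words are homotopic if their desingularizations are.

For positive integers $r_1,\dots,r_k$ with sum $m$, let $Q(r_1,\dots,r_k)$ be the Gauss phrase whose first component consists of the first $r_1$ strands, whose second component consists of the next $r_2$ strands, and so on. The phrase of a desingularized word over a fixed point of $\tau$ has this form. Concatenating neighboring components adds the corresponding numbers $r_i$. Erasing a component omits the corresponding number.

Call a pair $(r,s)$ \emph{special} if $r$ and $s$ are odd and at least one of them is $1$.

\begin{lemma}\label{mobius}
If $(r,s)$ is special, then $Q(r,s)\simeq Q(1,1)$. The word $Q(m)$ is contractible for all $m$.
\end{lemma}
\begin{proof}
Reading $Q(1,s)$ backwards gives $Q(s,1)$, so we may assume that $r=1$. We draw $Q(1,s)$ in the M\"obius band $\mathbb R\times[-1,1]/(t,h)\sim(t+1,-h)$. A generic homotopy of arcs with fixed endpoints in a surface changes their Gauss phrase by the moves and their inverses.

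The first arc is the segment $t=0$, directed downwards. Choose heights $1>h_1>\dots>h_s>-1$ with $h_{s+1-i}=-h_i$. The second arc starts on the upper boundary just to the left of $t=0$, and its $i$-th passage through $t=0$ is at height $h_i$. After this passage it goes to height $-h_i$. These $s$ pieces form a half twist, drawn so that each piece meets the others in the order of their indices. Then, without further crossings, the $i$-th piece goes on to $(1,-h_{i+1})\sim(0,h_{i+1})$ if $i<s$, and to the upper boundary if $i=s$. The Gauss phrase of the two arcs is $Q(1,s)$.

Since $s$ is odd, the second arc lifts to a path in the strip from $(t_0,1)$ to $(t_1,1)$, where $-1<t_0<0$ and $s-1<t_1<s$. Deform this path into the graph of a positive strictly decreasing function on $[t_0,t_1]$, followed by a vertical segment going up. The phrase becomes
\begin{multline*}
P_1P_3\cdots P_s\,P_{s-1}\cdots P_4P_2\ \big|\\
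P_1\,(B_1P_2P_3)(B_3P_4P_5)\cdots(B_{s-2}P_{s-1}P_s)\,B_{s-2}\cdots B_3B_1 .
\end{multline*}
If $s\geq3$, a second move removes $P_{s-1},P_s$, and a first move then removes $B_{s-2}$. This replaces $s$ by $s-2$. We end with $P_1|P_1=Q(1,1)$.

Erasing the first component now shows that $Q(s)$ is contractible. Concatenating the components shows that $Q(s+1)$ is contractible.
\end{proof}

The contractibility of $Q(m)$ is also stated in \cite[Section 3.4]{T1}.

\begin{lemma}\label{Q}
Let $k\geq2$. No component of $Q(r_1,\dots,r_k)$ is removable. If $Q(r_1,\dots,r_k)\simeq Q(r'_1,\dots,r'_k)$, then either $r_i=r_i'$ for all $i$, or $k=2$ and both pairs are special.
\end{lemma}
\begin{proof}
We compute the part of degree $rs$ of $\langle Q(r,s)\rangle$ at $z=0$. All internal letters now have weight $0$, so there are no terms of higher degree. The other letters form a grid with $r$ rows and $s$ columns. The internal letters form a half twist preceding the rows and a half twist following the columns.

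Smoothing all vertices of a half twist gives a non-crossing matching of its ends, possibly with circles. Exactly one state gives parallel strands running through. Every other state has an arc joining two neighboring ends on the side of the grid. This arc forms a bigon with an edge of the grid. So the part of degree $rs$ is $(x_1+x_2)^{rs}\,\Gamma$, where $\Gamma$ is the grid with the following additional edges. The horizontal ones join $(i,s)$ to $(r-i,1)$ for $1\leq i<r$. The vertical ones join $(r,j)$ to $(1,s+2-j)$ for $2\leq j\leq s$. The two arcs of $\Gamma$ are the last row and the first column.

A corner of $\Gamma$ consists of a horizontal and a vertical half-edge. Hence $\Gamma$ has no monogons and no triangles. A bigon cannot consist of two grid edges. Nor can it consist of two additional edges, since only the vertical ones meet the last row. A horizontal grid edge and an additional vertical edge have the same ends only if $r=1$ and $s\geq3$ is odd. Similarly, the remaining combination requires that $s=1$ and $r\geq 3$ be odd.

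Thus $\Gamma\neq0$ if $(r,s)$ is non-special or equal to $(1,1)$. The numbers of vertices on the arcs of $\Gamma$ then recover $s$ and $r$. With Lemma \ref{mobius}, this proves the second claim for $k=2$. It also shows that at $z=0$ the bracket of any $Q(r,s)$ has positive degree. For a two-component phrase with an empty component it has no terms of positive degree. This proves the first claim for $k=2$, and the general case follows by erasing components.

For the second claim with $k\geq3$, erasing components reduces us to $k=3$. The pairs $(r_1+r_2,r_3)$ and $(r'_1+r'_2,r'_3)$ are equal or both special. In the latter case $r_3=r'_3=1$. So $r_3=r_3'$ in any case, and similarly $r_1=r_1'$. Suppose that $r_2\neq r_2'$. Then $(r_1,r_2)$ is special, so $r_1+r_2$ is even and $(r_1+r_2,r_3)$ is not special. This forces $r_1+r_2=r_1+r_2'$, a contradiction.
\end{proof}

\subsection{Normal forms}
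Starting from the desingularization of a word, apply the following operations:

(a) first, second, and third moves on letters whose labels are not fixed by $\tau$;

(b) erasing a phrase $Q(m)$ over a fixed point that consists of a single block;

(c) replacing a phrase $Q(r,s)$ over a fixed point, with $(r,s)$ special, by $Q(1,1)$.

\noindent By Lemma \ref{mobius}, they preserve the homotopy class. When a block disappears, its neighbors may merge, and the phrases over fixed points remain of the form $Q(r_1,\dots,r_k)$. After a finite search we reach a nanoword that cannot be shortened by any sequence of these operations. We call it a \emph{normal form} of the word.

\begin{theor}\label{words}
Two words in the alphabet $\alpha$ are homotopic if and only if their normal forms are related by third moves on letters whose labels are not fixed by $\tau$. In particular, homotopy of words is decidable.
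\end{theor}
\begin{proof}
Only necessity needs proof. In a normal form, the phrases over free orbits are reduced, hence rigid by Theorem \ref{flat}. The phrases over fixed points have at least two components. By Lemma \ref{Q} and the proof of Lemma \ref{blocks}(ii), no component is removable. So normal forms are tight.

By Lemma \ref{blocks}(i), homotopic normal forms have the same sequence of orbits and homotopic phrases. Over a free orbit these phrases are $3$-equivalent. Over a fixed point they are equal by Lemma \ref{Q}, since $(1,1)$ is the only special pair that can occur.
\end{proof}

\begin{corol}
Let $\tau$ be the identity. Every word is homotopic to exactly one word in which the entries of each letter that occurs form either at least three runs, or two runs whose pair of lengths is non-special or equal to $(1,1)$.
\end{corol}
\begin{proof}
Delete the letters that occur once. Operations (b) and (c) can then be performed on the word itself, and they lead to a word of the stated form. The desingularization of such a word is a normal form. It determines the order of the runs and their lengths, and hence the word.
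\end{proof}

\begin{thebibliography}{FYY}

\bibitem[Ca]{Ca} P. Cahn, \emph{A generalization of Turaev's virtual string cobracket}, arXiv:1107.4718.

\bibitem[Ch]{Ch} J. Chen, \emph{Connected sum and crossing numbers of flat virtual knots}, arXiv:2312.03994.

\bibitem[FK]{FK} S. Fomin, A. N. Kirillov, \emph{The Yang--Baxter equation, symmetric functions, and Schubert polynomials}, Discrete Math. 153 (1996), 123--143.

\bibitem[Fr]{Fr} D. Freund, \emph{Complexity of virtual multistrings}, arXiv:1709.01340.

\bibitem[FYY]{FYY} T. Fukunaga, T. Yamaguchi, T. Yamanoi, \emph{Simplified numerical form of universal finite type invariant of Gauss words}, arXiv:1209.0287.

\bibitem[G1]{G1} A. Gibson, \emph{Homotopy invariants of Gauss words}, Math. Ann. 349 (2011), 871--887.

\bibitem[G2]{G2} A. Gibson, \emph{Factorization of homotopies of nanophrases}, arXiv:0910.5281.

\bibitem[HS]{HS} J. Hass, P. Scott, \emph{Shortening curves on surfaces}, Topology 33 (1994), 25--43.

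\bibitem[KM]{KM} L. H. Kauffman, V. O. Manturov, \emph{Graphical constructions for the $sl(3)$, $so(3)$ and $G_2$ invariants for virtual knots, virtual braids and free knots}, arXiv:1406.7331.

\bibitem[KiM]{KiM} S. Kim, V. O. Manturov, \emph{The group $G_n^2$ and invariants of free knots valued in free groups}, arXiv:1508.00847.

\bibitem[Ku]{Ku} G. Kuperberg, \emph{Spiders for rank 2 Lie algebras}, Comm. Math. Phys. 180 (1996), 109--151.

\bibitem[Ma]{Ma} V. O. Manturov, \emph{Parity in knot theory}, Mat. Sb. 201 (2010), no. 5, 65--110.

\bibitem[Ne]{Ne} M. H. A. Newman, \emph{On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. 43 (1942), 223--243.

\bibitem[T1]{T1} V. Turaev, \emph{Topology of words}, Proc. London Math. Soc. (3) 95 (2007), 360--412; arXiv:math/0503683.

\bibitem[T2]{T2} V. Turaev, \emph{Lectures on topology of words}, Jpn. J. Math. 2 (2007), 1--39.

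\bibitem[T3]{T3} V. Turaev, \emph{Knots and words}, Int. Math. Res. Not. 2006, Art. ID 84098.

\end{thebibliography}
\end{document}
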